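\documentclass[11pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Rd}{{{\mathbb R}^d}}
\newcommand{\re}{{\mathbb R}}
\newcommand{\g}{{\rm g}}
\newcommand{\R}{{\mathrm R}}
\newcommand{\I}{{\mathrm I}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\tq}{{\tilde q}}
\newcommand{\tr}{{\tilde r}}
\newcommand{\Bh}{{\mathcal B_h}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cT}{{\mathcal T}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Dispersive estimates under bounded curvature]{A short proof of the dispersive estimates for waves on manifolds of bounded curvature}
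\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Smith proved that the Strichartz and squarefunction estimates for the wave equation hold without loss on a compact manifold whose metric is of class $W^{1,p}$, $p>d$, and whose curvature tensor is bounded. We give a short proof of both results, including the inhomogeneous and endpoint Strichartz estimates. It uses no parametrix and no pseudodifferential calculus. Everything is deduced from one weighted energy estimate, which shows that the semiclassical Schr\"odinger group of the mollified metric carries wave packets to wave packets.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\g)$ be a compact Riemannian manifold without boundary, of dimension $d\ge 2$. Our standing hypothesis is that $M$ is covered by $C^1$ charts in which
\begin{equation}\label{hyp}
\g_{jk}\in W^{1,p}\ \text{ for some } p>d,\qquad \R_{ijkl}\in L^\infty .
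\end{equation}
The first condition allows the curvature tensor $\R$ to be computed as a distribution, and the second asks that the result be a bounded function. For $|s|\le 1$ we give $H^s(M)$ the norm $\|(1-\Delta_\g)^{s/2}f\|_{L^2}$. Since $H^1$ is the form domain of $\Delta_\g$, interpolation and duality show that this is equivalent to the norm defined in charts. We study the solution of
\begin{equation}\label{wave}
(\partial_t^2-\Delta_\g)u=F,\qquad u(0)=u_0,\qquad \partial_tu(0)=u_1,
\end{equation}
given by the spectral theorem and Duhamel's formula. Call $(s,q,r)$ \emph{admissible} if $2\le q,r\le\infty$ and
$$
\frac1q+\frac dr=\frac d2-s,\qquad \frac1q\le\frac{d-1}2\Bigl(\frac12-\frac1r\Bigr).
$$
The purpose of this paper is to give a simpler proof of the following two theorems of Chen and Smith \cite{CS}. In both, time norms are taken over $[-T,T]$, where $T>0$ depends only on $(M,\g)$.

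\begin{theorem}[\textbf{Strichartz estimates}]\label{thm:str}
Let $(s,q,r)$ and $(1-s,\tq,\tr)$ be admissible, with $r,\tr<\infty$. Then the solution of \eqref{wave} satisfies
\begin{multline*}
\|u\|_{L^q_tL^r(M)}+\|u\|_{L^\infty_tH^s(M)}+\|\partial_tu\|_{L^\infty_tH^{s-1}(M)}\\
\le C\bigl(\|u_0\|_{H^s(M)}+\|u_1\|_{H^{s-1}(M)}+\|F\|_{L^{\tq'}_tL^{\tr'}(M)}\bigr).
\end{multline*}
\end{theorem}

An admissible triple has $s\ge0$, so here $0\le s\le 1$. The case $q=\tq=2$ is allowed.

\begin{theorem}[\textbf{Squarefunction estimate}]\label{thm:sq}
Let $q_d=\frac{2(d+1)}{d-1}$ and $s_d=1/q_d$. Then the solution of \eqref{wave} satisfies
$$
\|u\|_{L^{q_d}(M;L^2_t)}\le C\bigl(\|u_0\|_{H^{s_d}(M)}+\|u_1\|_{H^{s_d-1}(M)}+\|F\|_{L^1_tH^{s_d-1}(M)}\bigr).
$$
\end{theorem}

As noted in \cite[Corollary 1.3]{CS}, Theorem \ref{thm:sq} implies that Sogge's bounds \cite{Sog} for spectral clusters hold on $M$ for exponents $q\ge q_d$.

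Estimates of the first kind originate with Strichartz \cite{Str}, and their endpoint form is due to Keel and Tao \cite{KT}. For smooth metrics the second is a theorem of Mockenhaupt, Seeger and Sogge \cite{MSS}. For $C^{1,1}$ metrics, Strichartz estimates were obtained by Smith \cite{Sm0} when $d=2,3$ and by Tataru \cite{Tat1}, \cite{Tat2} in all dimensions, and the squarefunction estimate by Smith \cite{Sm1}. Examples of Smith and Sogge \cite{SS} show that $C^{1,1}$ cannot be replaced by $C^{1,\alpha}$ with $\alpha<1$.

At frequency $\lambda=1/h$ one may replace the metric by its mollification at scale $h^{1/2}$. Under \eqref{hyp} the second derivatives of the mollified metric can be as large as $\log\lambda$, even in harmonic coordinates, and so the $C^{1,1}$ theory does not apply. Chen and Smith overcame this by observing that the Jacobi equation still controls the geodesic flow and the solution of the eikonal equation. They then construct a Lax parametrix for a paradifferential square root of $-\Delta_\g$, expand the exact group in an infinite series of products of oscillatory integral operators, and estimate these products in a frame of curvelets. Theorem \ref{thm:sq} requires in addition an energy estimate on timelike hyperplanes. To our knowledge this has been the only proof.

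We work instead with the semiclassical Schr\"odinger equation of the mollified metric, which is a differential equation. We let its exact solution start from a single wave packet, and we factor out $e^{i\varphi/h}$, where $\varphi$ solves the eikonal equation. The usual choice is a phase that is linear in $x$. That leaves a potential whose Hessian contains $\partial^2\g$, whereas our choice leaves no potential at all. What remains is a drift along $\nabla\varphi$, whose derivatives are bounded in terms of the curvature. Commuting the equation with powers of a harmonic oscillator then shows that the packet remains a packet. The kernel bounds we need follow by adding absolute values of packets, and the spectral theorem transfers them to the wave equation. We never differentiate $\varphi$ in the frequency variable, and we do not need, or reprove, the bounds of \cite{CS} for the wave kernel away from the light cone.

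Several ingredients are borrowed. From \cite{CS} we take the use of harmonic coordinates, the geometric observation above, and the rescaling by the elapsed time. Lemmas \ref{lem:chart}, \ref{lem:geod} and \ref{lem:eik} are variants of results there, and are proved here. The mollification goes back to \cite{Sm0}. For symbols with bounded second derivatives, Koch and Tataru \cite{KoT} used weighted energy estimates in a frame moving with a packet, and summed packets to obtain dispersive bounds; see also \cite[Appendix A]{ST}. The passage from Schr\"odinger to wave decay is the subordination method of \cite{DPR} and \cite{MS}. The last subsection follows the Stein--Tomas argument \cite[Ch.\ IX]{St}, and the link between spectral clusters and the squarefunction is familiar from \cite{MSS} and \cite{Sm1}. Our contribution is to close the energy estimate under a curvature bound alone, by means of the exact phase, and to derive both theorems from it.

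In Section \ref{sec:red} we reduce Theorems \ref{thm:str} and \ref{thm:sq} to three estimates at a single frequency for a smooth metric on $\Rd$. We also state the two results that we quote, namely the regularity of harmonic coordinates and the abstract theorem of Keel and Tao. All other tools are textbook ones.

In Section \ref{sec:eik} we estimate the geodesic flow by the Jacobi equation, and the solution of the eikonal equation by the Riccati equation.

In Section \ref{sec:packets} we prove the energy estimate for wave packets.

In Section \ref{sec:kernel} we sum over packets and complete the proof.

\section{Preliminaries and reduction to smooth metrics}\label{sec:red}

This section localizes the problem, first to a harmonic chart and then to a dyadic range of frequencies. The outcome is Theorem \ref{thm:model}, whose proof occupies the rest of the paper.

We sum over repeated indices, write $\la x\ra=(1+|x|^2)^{1/2}$, and denote the norm of an operator from $L^a$ to $L^b$ by $\|\cdot\|_{a\to b}$. Fix a real radial $\psi_0\in C_c^\infty(\{|\xi|\le2\})$ equal to $1$ for $|\xi|\le1$. The Littlewood--Paley operators are $P_1=\psi_0(D)$ and $P_\lambda=\psi_0(D/\lambda)-\psi_0(2D/\lambda)$ for $\lambda=2,4,8,\dots$.

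\subsection{Harmonic coordinates}
In any coordinates
\begin{equation}\label{curv}
\R=\cL\g+Q(\g,\partial\g),
\end{equation}
where $\cL$ is a linear second order operator with \emph{constant} coefficients acting on the components $\g_{jk}$. Here and below $Q$ denotes a quadratic form in $\partial\g$ whose coefficients are polynomials in $\g$ and $\g^{-1}$.

We quote the following from the theory of harmonic coordinates; see \cite{DK} and \cite[Ch.\ 3, \S\S 9--10]{Tay}. Under \eqref{hyp}, with $p$ taken finite, there are harmonic coordinates near each point of $M$, related to the given ones by a $W^{2,p}$ diffeomorphism. In these coordinates $\R$ is again bounded, $\g_{jk}\in W^{2,q}$ for all $q<\infty$, and
\begin{equation}\label{ricci}
\g^{mn}\partial_m\partial_n\g_{jk}=-2\,\mathrm{Ric}_{jk}+Q_{jk}(\g,\partial\g).
\end{equation}

\begin{lemma}\label{lem:chart}
Each point of $M$ is the origin of a harmonic chart in which the metric agrees near $0$ with a metric $\g$ on $\Rd$ such that $\g-\I$ has compact support and
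$$
|\g-\I|\le\tfrac14,\qquad \g-\I\in W^{2,2d},\qquad \cL\g\in L^\infty,\qquad \|P_\mu\g\|_{L^\infty}\lesssim\mu^{-2}.
$$
In particular $\g$ and $\g^{-1}$ belong to $C^{1,1/2}(\Rd)$.
\end{lemma}

\begin{proof}
Let $\g^0$ be the metric in harmonic coordinates, normalized by an affine change so that $\g^0(0)=\I$. Take smooth cutoffs $0\le\chi_1,\chi_2\le1$, supported in a ball where $|\g^0-\I|\le\frac14$, with $\chi_1=1$ near $0$ and $\chi_2=1$ on $\supp\chi_1$. Set
$$
\g=\I+\chi_1(\g^0-\I),\qquad a=\I+\chi_2\bigl((\g^0)^{-1}-\I\bigr).
$$
Since $\g^0$ is Lipschitz, \eqref{curv} and \eqref{ricci} show that $\cL\g$ and $a^{mn}\partial_m\partial_n\g$ are bounded. It remains to estimate $P_\mu\g$ for $\mu\ge2$. Fix $x_0$ and let $f=a^{mn}(x_0)\partial_m\partial_n\g$, so that $|f(x)|\lesssim1+|x-x_0|\,|\partial^2\g(x)|$. Dividing the symbol of $P_\mu$ by that of this constant coefficient elliptic operator gives
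$$
P_\mu\g(x_0)=\mu^{d-2}\int K\bigl(\mu(x_0-x)\bigr)f(x)\,dx,
$$
with $K$ in a bounded subset of the Schwartz space $\cS$. By H\"older's inequality the right side is $O\bigl(\mu^{-2}+\mu^{-5/2}\|\partial^2\g\|_{L^{2d}}\bigr)$.
\end{proof}

\subsection{The wave equation on $(M,\g)$}
We treat the two theorems together, by letting $Y$ and $s$ be as in one of the following cases.
\begin{itemize}
\item[(I)] $Y=L^q_tL^r_x$, with exponents as in Theorem \ref{thm:str}.
\item[(II)] $Y=L^{q_d}_xL^2_t$ and $s=s_d$.
\end{itemize}
By time reversal it suffices to take all time norms over $[0,T]$.

\begin{theorem}\label{thm:local}
Let $\g$ be a metric on $\Rd$ as in Lemma \ref{lem:chart}, and let $T>0$ be small enough, depending only on $\g$. Suppose that $u\in C_tH^1\cap C^1_tL^2$ is supported in $|x|\le1$ and that
$$
(\partial_t^2-\partial_j\g^{jk}\partial_k)u=F+G,\qquad F,G\in C_tL^2,
$$
with $F=0$ in case {\rm(II)}. Then
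$$
\|u\|_Y\lesssim\|u\|_{L^\infty_tH^s}+\|\partial_tu(0)\|_{H^{s-1}}+\|F\|_{L^{\tq'}_tL^{\tr'}}+\|G\|_{L^1_tH^{s-1}}.
$$
\end{theorem}

\begin{proof}[Deduction of Theorems \ref{thm:str} and \ref{thm:sq}]
By density we may assume that $u_0\in H^1$, $u_1\in L^2$ and $F\in C_tL^2$. In a chart given by Lemma \ref{lem:chart}, let $\chi$ be a smooth cutoff with small support that equals $1$ near $0$. The map $f\mapsto\chi f$ is bounded from $H^\sigma(M)$ to $H^\sigma(\Rd)$ for $|\sigma|\le1$, and
$$
(\partial_t^2-\partial_j\g^{jk}\partial_k)(\chi u)=\chi F+c^k\partial_ku+c\,u,
$$
where $c^k\in W^{1,2d}$ and $c\in L^\infty$ are supported in $\supp\chi$. Multiplication by $c^k$ is bounded on $H^1$, by the Sobolev and H\"older inequalities. Hence $c^k\partial_k+c$ maps $H^s(M)$ to $H^{s-1}(\Rd)$ for $s=0,1$, and by interpolation for $0\le s\le1$. Apply Theorem \ref{thm:local} to $\chi u$, putting these terms into $G$, together with $\chi F$ in case (II). Finitely many of the sets $\{\chi=1\}$ cover $M$, so
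\begin{equation}\label{apriori}
\|u\|_Y\lesssim\|u\|_{L^\infty_tH^s}+\|u_1\|_{H^{s-1}}+
\begin{cases}\|F\|_{L^{\tq'}_tL^{\tr'}}&\text{in case (I)},\\ \|F\|_{L^1_tH^{s-1}}&\text{in case (II)}.\end{cases}
\end{equation}
The spectral theorem bounds $\|u\|_{L^\infty_tH^s}+\|\partial_tu\|_{L^\infty_tH^{s-1}}$ by the norms of the data and $\|F\|_{L^1_tH^{s-1}}$. This proves Theorem \ref{thm:sq}, and also Theorem \ref{thm:str} when $F=0$. The latter, applied to the triple $(1-s,\tq,\tr)$, gives by duality
$$
\Bigl\|\int_0^te^{\pm it'\sqrt{-\Delta_\g}}F(t')\,dt'\Bigr\|_{H^{s-1}}\lesssim\|F\|_{L^{\tq'}_tL^{\tr'}},\qquad 0\le t\le T.
$$
For zero data this bounds $\partial_tu$ and $\sqrt{-\Delta_\g}\,u$ in $L^\infty_tH^{s-1}$, and hence $u$ in $L^\infty_tH^s$. Theorem \ref{thm:str} now follows from \eqref{apriori}.
\end{proof}

\subsection{The model operator}
For $0<h\le1$ we write $f\in\Bh$ to mean that
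$$
\|(h^{1/2}\partial_x)^\alpha f\|_{L^\infty}\le C_\alpha\quad\text{for all }\alpha,
$$
with constants independent of $h$ and of any other parameters in $f$. We call a smooth metric $\g$ on $\Rd$ \emph{$h$-regular} if
\begin{equation}\label{reg}
\tfrac12\I\le\g\le2\,\I,\qquad\partial\g\in\Bh,\qquad\R\in\Bh .
\end{equation}
Then $\g$, $\g^{-1}$ and the Christoffel symbols $\Gamma$ also belong to $\Bh$. Implicit constants below may depend on those in \eqref{reg}, but never on $h$. For an $h$-regular metric we define self-adjoint operators on $L^2(\Rd,dx)$ by
$$
\Lambda=(-\partial_j\g^{jk}\partial_k)^{1/2},\qquad E=\tfrac12h^2\Lambda^2,\qquad P=\psi(hD).
$$
Here $\psi$ is a fixed real smooth function, supported in $\frac14\le|\xi|\le4$ and equal to $1$ for $\frac12\le|\xi|\le2$.

\begin{theorem}\label{thm:model}
Let $\g$ be $h$-regular, where $h$ is dyadic and sufficiently small, and let $\beta\in C_c^\infty((0,\infty))$. There is $\tau\in(0,1]$, depending only on $\supp\beta$ and the constants in \eqref{reg}, such that
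\begin{align}
\|P\beta(E)e^{it\Lambda}P\|_{1\to\infty}&\lesssim h^{-d}\bigl(1+|t|/h\bigr)^{-\frac{d-1}2},\qquad|t|\le\tau,\label{disp}\\
\|P\beta(E)e^{it\Lambda}f\|_{L^{q_d}_xL^2_t(\Rd\times[-1,1])}&\lesssim h^{-s_d}\|f\|_{L^2}.\label{sqfn}
\end{align}
If $\beta=1$ on $[10^{-3},10^2]$, then also
\begin{equation}\label{tail}
\|(1-\beta(E))P\|_{1\to2}\le C_Nh^N\quad\text{for all }N.
\end{equation}
\end{theorem}

To exploit \eqref{disp} we use \cite[Theorem 1.2]{KT}, with its truncated decay hypothesis and with $(t,x)$ dilated by $\lambda$. It reads as follows. Let $V(t)$, $0\le t\le T$, be uniformly bounded operators on $L^2(\Rd)$ such that
$$
\|V(t)V(t')^*\|_{1\to\infty}\lesssim\lambda^d\bigl(1+\lambda|t-t'|\bigr)^{-\frac{d-1}2}.
$$
If $(s,q,r)$ and $(\tilde s,\tq,\tr)$ are admissible and $r,\tr<\infty$, then
\begin{align}
\|V(t)f\|_{L^q_tL^r}&\lesssim\lambda^s\|f\|_{L^2},\label{KT1}\\
\Bigl\|\int_0^tV(t)V(t')^*F(t')\,dt'\Bigr\|_{L^q_tL^r}&\lesssim\lambda^{s+\tilde s}\|F\|_{L^{\tq'}_tL^{\tr'}}.\label{KT2}
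\end{align}

\subsection{Reduction to a single frequency}
We now deduce Theorem \ref{thm:local} from Theorem \ref{thm:model}. Let $u_\lambda=P_\lambda u$. The Littlewood--Paley inequality (for $L^2_t$-valued functions in case (II)) and Minkowski's inequality give
\begin{equation}\label{LP}
\|u\|_Y^2\lesssim\sum_\lambda\|u_\lambda\|_Y^2,\qquad
\sum_\lambda\|P_\lambda F\|_{L^{\tq'}_tL^{\tr'}}^2\lesssim\|F\|_{L^{\tq'}_tL^{\tr'}}^2 .
\end{equation}
For bounded $\lambda$, Bernstein's inequality gives $\|u_\lambda\|_Y\lesssim\|u\|_{L^\infty_tL^2}$. So let $\lambda$ be large, put $h=1/\lambda$, and define $(\g_\lambda)_{jk}=\psi_0(h^{1/2}D)\g_{jk}$. By Lemma \ref{lem:chart},
\begin{equation}\label{approx}
\|\g-\g_\lambda\|_{L^\infty}+\|\g^{-1}-\g_\lambda^{-1}\|_{L^\infty}\lesssim\lambda^{-1}.
\end{equation}
Both $\partial\g_\lambda$ and $\cL\g_\lambda$ are mollifications of bounded functions, so they belong to $\Bh$. By \eqref{curv}, $\g_\lambda$ is therefore $h$-regular. Let $\Lambda$, $E$ and $P$ be the associated operators. Then $PP_\lambda=P_\lambda$ and
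\begin{gather*}
(\partial_t^2+\Lambda^2)u_\lambda=P_\lambda F+P_\lambda G+\dv Z_\lambda,\\
Z_\lambda=[P_\lambda,\g^{-1}]\,\partial u+(\g^{-1}-\g_\lambda^{-1})\,\partial u_\lambda .
\end{gather*}
We claim that at each time
\begin{equation}\label{Zest}
\sum_\lambda\lambda^{2s}\|Z_\lambda\|_{L^2}^2\lesssim\|u\|_{H^s}^2 .
\end{equation}
The second term of $Z_\lambda$ has norm $O(\|u_\lambda\|_{L^2})$ by \eqref{approx}. In the first, write $u=\sum_\mu u_\mu$. If $\frac18<\mu/\lambda<8$ we use $\|[P_\lambda,\g^{-1}]\|_{2\to2}\lesssim\lambda^{-1}$, which holds because $\g^{-1}$ is Lipschitz. Otherwise put $\nu=\max(\lambda,\mu)$. Then $[P_\lambda,\g^{-1}]\partial u_\mu=P_\lambda(\g^{-1}\partial u_\mu)$ involves only frequencies of $\g^{-1}$ of size at least $\nu/4$, and these contribute $O(\nu^{-3/2})$ in $L^\infty$. As $0\le s\le1$, we obtain
$$
\lambda^s\|Z_\lambda\|_{L^2}\lesssim\sum_\mu\Bigl(\one_{\{1/8<\mu/\lambda<8\}}+\max(\lambda,\mu)^{-1/2}\Bigr)\mu^s\|u_\mu\|_{L^2},
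$$
and \eqref{Zest} follows from Schur's test.

Fix a real $\beta\in C_c^\infty((0,\infty))$ equal to $1$ on $[10^{-3},10^2]$, let $T\le\tau$, and split
$$
u_\lambda=P\beta(E)^2u_\lambda+P\bigl(1-\beta(E)^2\bigr)Pu_\lambda .
$$
The support condition on $u$ gives $\|u_\lambda\|_{L^1}\lesssim\|u\|_{L^2}$. By \eqref{tail} and Bernstein's inequality, the second term therefore has $Y$ norm $O(\lambda^{-1}\|u\|_{L^\infty_tL^2})$. The first term equals $P\beta(E)^2$ applied to
$$
\cos(t\Lambda)u_\lambda(0)+\frac{\sin(t\Lambda)}\Lambda\partial_tu_\lambda(0)+\int_0^t\frac{\sin((t-t')\Lambda)}\Lambda\bigl(P_\lambda F+P_\lambda G+\dv Z_\lambda\bigr)(t')\,dt'.
$$
By \eqref{disp} and \eqref{KT1} in case (I), and by \eqref{sqfn} in case (II), we have $\|P\beta(E)e^{\pm it\Lambda}f\|_Y\lesssim\lambda^s\|f\|_{L^2}$. Moreover
$$
\|\beta(E)\Lambda^{-1}\|_{2\to2}\lesssim\lambda^{-1},\qquad\|\beta(E)\Lambda^{-1}\partial_j\|_{2\to2}\lesssim1,
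$$
the latter by duality from $\|\partial f\|_{L^2}\lesssim\|\Lambda f\|_{L^2}$. With Minkowski's inequality in $t'$, these bounds control every term but the one containing $F$. For that term let $V_\pm(t)=P\beta(E)(2E)^{-1/4}e^{\pm it\Lambda}$, so that
$$
P\beta(E)^2\Lambda^{-1}e^{\pm i(t-t')\Lambda}P_\lambda=\lambda^{-1}V_\pm(t)V_\pm(t')^*P_\lambda,
$$
and use \eqref{disp} and \eqref{KT2} with $\tilde s=1-s$. Altogether,
\begin{multline*}
\|u_\lambda\|_Y\lesssim\lambda^s\|u_\lambda(0)\|_{L^2}+\lambda^{s-1}\|\partial_tu_\lambda(0)\|_{L^2}+\|P_\lambda F\|_{L^{\tq'}_tL^{\tr'}}\\
+\lambda^{s-1}\|P_\lambda G\|_{L^1_tL^2}+\lambda^s\|Z_\lambda\|_{L^1_tL^2}+\lambda^{-1}\|u\|_{L^\infty_tL^2}.
\end{multline*}
Square and sum over $\lambda$, using \eqref{LP}, \eqref{Zest}, and Minkowski's inequality for the $L^1_t$ norms. This gives Theorem \ref{thm:local}.\qed

\section{The geodesic flow and the eikonal equation}\label{sec:eik}

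In this section $\g$ is $h$-regular and satisfies
\begin{equation}\label{small}
\|\partial\g\|_{L^\infty}+\|\R\|_{L^\infty}\le\e
\end{equation}
for a small constant $\e=\e(d)$. We will later arrange \eqref{small} by scaling. The two lemmas below are the only places where the curvature enters the proof of Theorem \ref{thm:model}.

Let $\gamma(t;y,w)$ be the geodesic with initial point $y$ and initial velocity $w$.

\begin{lemma}\label{lem:geod}
For $|t|\le1$ and $|w|\le10$,
$$
|\partial_y\gamma-\I|+|\partial_w\gamma-t\,\I|\lesssim\e,\qquad|\dot\gamma|+|\partial_y\dot\gamma|+|\partial_w\dot\gamma|\lesssim1 .
$$
\end{lemma}

\begin{proof}
The velocity is bounded, since its $\g$-length is constant. Let $J$ be the derivative of $\gamma$ in a unit direction $(y',w')$ of the initial data, and let $K=\nabla_tJ$. The Jacobi equation is $\nabla_tK=-\R(J,\dot\gamma)\dot\gamma$. Since $\Gamma$ and $\R$ are $O(\e)$, in coordinates we have
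$$
\dot J=K+O(\e|J|),\qquad\dot K=O\bigl(\e|J|+\e|K|\bigr),
$$
with $J(0)=y'$ and $K(0)=w'+O(\e)$. Gronwall's inequality gives $\dot J=w'+O(\e)$, and so $J=y'+tw'+O(\e)$.
\end{proof}

In particular, for small $\e$ the map
\begin{equation}\label{Phi}
\Phi(\eta)=\gamma\bigl(1;0,\g(0)^{-1}\eta\bigr)\quad\text{is bilipschitz on }\{|\eta|\le5\},
\end{equation}
with uniform constants, and $\Phi(0)=0$.

\begin{lemma}\label{lem:eik}
For $|\xi|\le5$ the problem
\begin{equation}\label{eik}
\partial_t\varphi+\tfrac12\g^{jk}\partial_j\varphi\,\partial_k\varphi=0,\qquad\varphi(0,x)=\xi\cdot x,
\end{equation}
has a smooth solution on $[-1,1]\times\Rd$. The vector field $X^j=\g^{jk}\partial_k\varphi$ satisfies $X,\partial_xX\in\Bh$, uniformly in $t$ and $\xi$. Its integral curve starting at $0$ is $t\mapsto\Phi(t\xi)$.
\end{lemma}

\begin{proof}
The characteristics of \eqref{eik} are the geodesics $\gamma_y(t)=\gamma(t;y,\g(y)^{-1}\xi)$. By Lemma \ref{lem:geod} and \eqref{small}, the map $y\mapsto\gamma_y(t)$ has differential $\I+O(\e)$, so it is a diffeomorphism of $\Rd$. The method of characteristics thus gives a smooth solution, with $X(t,\gamma_y(t))=\dot\gamma_y(t)$. Note that $\gamma_0(t)=\Phi(t\xi)$. By Lemma \ref{lem:geod} again, $X$ and $\partial X$ are bounded.

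For higher derivatives we use the covariant derivative $S=\nabla X$, with components $S^j_k=\partial_kX^j+\Gamma^j_{kl}X^l$. Differentiating the geodesic equation $\partial_tX+\nabla_XX=0$ gives the Riccati equation
$$
\partial_tS+\nabla_XS+S^2+\R(\,\cdot\,,X)X=0 .
$$
In coordinates this has the form
\begin{equation}\label{riccati}
(\partial_t+X\cdot\partial)S=\mathcal P(S,X,\Gamma,\R),\qquad S|_{t=0}\in\Bh,
\end{equation}
where $\mathcal P$ is a polynomial. No derivative of $\Gamma$ appears, except through $\R$.

Write $\delta=h^{1/2}\partial_x$. We know that $S$ is bounded. Let $n\ge1$, and assume that $\delta^\alpha S$ is bounded for $|\alpha|<n$. From $\partial X=S-\Gamma X$ it follows that $\delta^\alpha X$ is bounded for $|\alpha|\le n$, and that $\delta^\alpha\partial X$ is bounded for $|\alpha|<n$. Now apply $\delta^\alpha$ to \eqref{riccati}, with $|\alpha|=n$. The commutator $[\delta^\alpha,X\cdot\partial]S$ is a sum of terms $(\delta^{\alpha'}\partial X)\,\delta^{\alpha''}S$ with $|\alpha'|<n$ and $|\alpha''|\le n$. Also, $\delta^\alpha\mathcal P$ is affine in the $n$-th order derivatives $\delta^nS$, with bounded coefficients. Hence
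$$
|(\partial_t+X\cdot\partial)\,\delta^nS|\lesssim1+|\delta^nS|,
$$
and Gronwall's inequality along $\gamma_y$ bounds $\delta^nS$. By induction $S$ and $X$ belong to $\Bh$, and so does $\partial X$.
\end{proof}

\section{Energy estimates for wave packets}\label{sec:packets}

In this section $\g$ is $h$-regular. We decompose the kernel of $P$ into wave packets, prove \eqref{tail}, and then follow each packet under the Schr\"odinger group
$$
U(t)=e^{-itE/h}.
$$
Our hypotheses are invariant under translation, so it suffices to consider packets centered at the origin. For $\xi$ in $\Omega=\{\frac18\le|\xi|\le5\}$ and $v\in\cS$, set
$$
(\pi_\xi v)(x)=e^{i\xi\cdot x/h}\,v(h^{-1/2}x),\qquad\omega(\xi)=\tfrac12\g^{jk}(0)\xi_j\xi_k\in[2^{-8},25].
$$

\begin{lemma}\label{lem:decomp}
There are functions $v_\xi$ in a bounded subset of $\cS$, and operators $B_\xi$ that are continuous on $\cS$ uniformly in $h$ and $\xi\in\Omega$, such that
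\begin{gather}
P\delta_0=h^{-d}\int_\Omega\pi_\xi v_\xi\,d\xi,\label{decomp}\\
\bigl(E-\omega(\xi)\bigr)\pi_\xi v=h^{1/2}\,\pi_\xi B_\xi v.\label{energy}
\end{gather}
Here $\delta_0$ is the Dirac mass at the origin.
\end{lemma}

\begin{proof}
Take $\theta\in C_c^\infty(\{|\zeta|\le\frac18\})$ with integral $(2\pi)^{-d}$, and let
$$
v_\xi(z)=\int e^{iz\cdot\zeta}\,\psi(\xi+h^{1/2}\zeta)\,\theta(\zeta)\,d\zeta .
$$
This vanishes for $\xi\notin\Omega$, and \eqref{decomp} follows by integrating first in $\xi$. Next, with $a(z)=\g^{-1}(h^{1/2}z)$,
$$
\pi_\xi^{-1}E\,\pi_\xi=\tfrac12(\xi_j+h^{1/2}D_j)\,a^{jk}(z)\,(\xi_k+h^{1/2}D_k).
$$
By \eqref{reg}, the function $h^{-1/2}(a(z)-a(0))$ is $O(|z|)$ and its derivatives of positive order are bounded. This gives \eqref{energy}.
\end{proof}

\begin{proof}[Proof of \eqref{tail}]
For $\xi\in\Omega$ and $\kappa\in\re$ we have $|1-\beta(\kappa)|\le C_N|\kappa-\omega(\xi)|^N$. By the spectral theorem and \eqref{energy}, $\|(1-\beta(E))\pi_\xi v_\xi\|_{L^2}\lesssim h^{N/2}$ for every $N$. Now use \eqref{decomp}.
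\end{proof}

The following is the main estimate of the paper.

\begin{theorem}\label{thm:packet}
Assume \eqref{small}, and let $v_0$ range over a bounded subset of $\cS$. Then for $\xi\in\Omega$, $|t|\le1$ and all $N$,
$$
|U(t)\pi_\xi v_0(x)|\le C_N\bigl\la h^{-1/2}\bigl(x-\Phi(t\xi)\bigr)\bigr\ra^{-N}.
$$
\end{theorem}

\begin{proof}
Let $\varphi$ and $X$ be as in Lemma \ref{lem:eik}, and let $\gamma(t)=\Phi(t\xi)$. Write $U(t)\pi_\xi v_0=e^{i\varphi/h}w$. The eikonal equation cancels the terms of order $h^{-1}$ in the equation for $w$, and leaves
$$
\partial_tw+X\cdot\partial w+\tfrac12(\dv X)\,w=\tfrac{ih}2\,\partial_j(\g^{jk}\partial_kw),
$$
where $\dv$ is the Euclidean divergence. Put $x=\gamma(t)+h^{1/2}z$, and define
$$
v(t,z)=w(t,x),\quad a(t,z)=\g^{-1}(x),\quad b(t,z)=h^{-1/2}\bigl(X(t,x)-X(t,\gamma(t))\bigr).
$$
From now on spatial derivatives are taken in $z$. Since $\dot\gamma=X(t,\gamma)$, we have $v(0)=v_0$ and $\cD v=0$, where
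$$
\cD=\cT+\tfrac12\dv b+\tfrac i2L,\qquad\cT=\partial_t+b\cdot\partial,\qquad L=-\partial_ja^{jk}\partial_k .
$$
It suffices to show that $v(t)$ stays in a bounded subset of $\cS$.

For fixed $h$ we do know that $v$ is a $C^1$ function of $t$ with values in $\cS$, which justifies the computations below. Indeed, $U(t)$ preserves the domain $H^{2n}$ of $E^n$, and polynomial weights are propagated in the usual way, because commuting $E$ with a weight lowers its degree.

Let $\cO^m$ be the class of operators $\sum_{|\alpha|+|\alpha'|\le m}c_{\alpha\alpha'}(t,z)\,z^\alpha\partial^{\alpha'}$ whose coefficients $c_{\alpha\alpha'}$ are bounded together with all their $z$-derivatives, uniformly in $h$, $\xi$ and $t$. Then $\cO^m\cO^n\subset\cO^{m+n}$ and $[\cO^m,\cO^n]\subset\cO^{m+n-1}$. We write $\|\cdot\|$ for the $L^2$ norm, and set
$$
\|f\|_{(m)}=\sum_{|\alpha|+|\alpha'|\le m}\|z^\alpha\partial^{\alpha'}f\|,\qquad A=L+1+|z|^2\in\cO^2 .
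$$
We need two facts about the oscillator $A$:
\begin{equation}\label{twofacts}
[\cD,A]\in\cO^2,\qquad\qquad\|f\|_{(2n)}\lesssim\|A^nf\|\quad\text{for }f\in\cS .
\end{equation}

For the first, \eqref{reg} and Lemma \ref{lem:eik} show that the functions
$$
a,\qquad\partial b=(\partial_xX)(t,x),\qquad\cT a=(X\cdot\partial_x\g^{-1})(t,x)
$$
belong to $\cO^0$. Since $b(t,0)=0$, it follows that $b\in\cO^1$. Therefore
$$
[\cT,L]=-\partial_j(\cT a^{jk})\partial_k+(\partial_jb^m)\,\partial_ma^{jk}\partial_k+\partial_ja^{jk}(\partial_kb^m)\,\partial_m
$$
belongs to $\cO^2$. So do the remaining terms, which are constant multiples of
$$
[\cT,|z|^2]=2\,b\cdot z,\qquad[L,|z|^2]=-4a^{jk}z_j\partial_k-2\,\partial_j(a^{jk}z_k),\qquad[\dv b,L].
$$

For the second, ellipticity gives $\|f\|_{(1)}^2\lesssim\la Af,f\ra$, and in particular $\|f\|_{(1)}\lesssim\|Af\|$. Let $W=z^\alpha\partial^{\alpha'}$ have order at most $m+1$. Then
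\begin{align*}
\|Wf\|_{(1)}^2&\lesssim|\la WAf,Wf\ra|+|\la[A,W]f,Wf\ra|\\
&\lesssim\bigl(\|Af\|_{(m)}+\|f\|_{(m+1)}\bigr)\|f\|_{(m+2)},
\end{align*}
where in the first inner product we moved one factor of $W$ to the other side. Summing over $W$ gives $\|f\|_{(m+2)}\lesssim\|Af\|_{(m)}+\|f\|_{(m+1)}$. By induction $\|f\|_{(m+2)}\lesssim\|Af\|_{(m)}$, and iterating this completes the proof of \eqref{twofacts}.

By \eqref{twofacts} we have $[\cD,A^n]\in\cO^{2n}$. Since $\cD-\partial_t$ is skew-symmetric and $\cD v=0$,
$$
\Bigl|\frac d{dt}\|A^nv\|^2\Bigr|=2\,\bigl|\mathrm{Re}\,\la[\cD,A^n]v,A^nv\ra\bigr|\lesssim\|v\|_{(2n)}\|A^nv\|\lesssim\|A^nv\|^2 .
$$
Gronwall's inequality gives $\|v(t)\|_{(2n)}\lesssim\|v_0\|_{(2n)}$ for every $n$, and Sobolev embedding yields the pointwise bound.
\end{proof}

\section{Kernel bounds and dispersive estimates}\label{sec:kernel}

In this section $\g$ is $h$-regular, and we no longer assume \eqref{small}. Summing over packets gives one kernel bound for $U(t)$ and another for its time averages. The first implies \eqref{disp} and the second implies \eqref{sqfn}.

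\subsection{Summation of the packets}
Fix $\chi_0\in C_c^\infty((-1,1))$ equal to $1$ on $[-\frac12,\frac12]$. Then $\chi(t)=\chi_0(t)-\chi_0(2t)$ is supported in $\frac14\le|t|\le1$. For $\kappa\in\re$ and $\ell>0$ define
$$
M_\ell=\int\chi(t/\ell)\,e^{it\kappa/h}\,U(t)\,dt=\ell\,\hat\chi\bigl(\ell(E-\kappa)/h\bigr),
$$
where $\hat\chi(\sigma)=\int e^{-it\sigma}\chi(t)\,dt$.

\begin{lemma}\label{lem:kernel}
There are a dyadic number $\ell_0\le1$ and a constant $C$, depending only on the constants in \eqref{reg}, such that for $h\le\ell\le\ell_0$ and all $\kappa\in\re$,
\begin{align}
|(U(\pm\ell)P\delta_y)(x)|&\lesssim(h\ell)^{-\frac d2},\label{ker1}\\
|(M_\ell P\delta_y)(x)|&\lesssim(h\ell)^{-\frac{d-1}2}\Bigl(\one_{\{\ell/C\le|x-y|\le C\ell\}}+\frac h\ell\Bigr).\label{ker2}
\end{align}
\end{lemma}

\begin{proof}
The metric $\g(\ell\,\cdot)$ is $(h/\ell)$-regular with the same constants as $\g$, and it satisfies \eqref{small} if $\ell_0$ is small. Dilation by $\ell$ turns $P$, $U(\ell t)$ and $M_\ell$ into the operators $P$, $U(t)$ and $\ell M_1$ for this metric and the parameter $h/\ell$, and it multiplies kernels by $\ell^d$. We may therefore assume that $\ell=1$, that \eqref{small} holds, and that $y=0$.

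By \eqref{Phi}, for $N>d$ we have
\begin{equation}\label{count}
\int_{|\eta|\le5}\bigl\la h^{-1/2}\bigl(x-\Phi(\eta)\bigr)\bigr\ra^{-N}d\eta\lesssim h^{d/2}.
\end{equation}
Together with \eqref{decomp} and Theorem \ref{thm:packet}, this proves \eqref{ker1}.

For \eqref{ker2} we also use that a packet contributes little unless $\omega(\xi)$ is within $h^{1/2}$ of $\kappa$. Let $\Sigma=(E-\kappa)/h$, so that $M_1=\hat\chi(\Sigma)$. By \eqref{energy},
$$
h^{-1/2}\bigl(\omega(\xi)-\kappa\bigr)\,\hat\chi(\Sigma)\,\pi_\xi v=h^{1/2}\,\Sigma\,\hat\chi(\Sigma)\,\pi_\xi v-\hat\chi(\Sigma)\,\pi_\xi B_\xi v .
$$
Both terms on the right have the same form as $\hat\chi(\Sigma)\pi_\xi v$, because $\sigma\hat\chi(\sigma)$ is the Fourier transform of $-i\chi'$. Applying this identity twice, and then Theorem \ref{thm:packet}, we obtain
$$
|M_1\pi_\xi v_\xi(x)|\lesssim\bigl\la h^{-1/2}(\omega(\xi)-\kappa)\bigr\ra^{-2}\int_{\frac14\le|t|\le1}\bigl\la h^{-1/2}\bigl(x-\Phi(t\xi)\bigr)\bigr\ra^{-N}dt .
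$$
Integrate over $\xi\in\Omega$ and substitute $\eta=t\xi$, so that $\frac1{32}\le|\eta|\le5$. For fixed $\eta$, the function $t\mapsto\omega(\eta/t)=t^{-2}\omega(\eta)$ has derivative bounded away from zero on each of the two intervals of integration. Hence the integral in $t$ of the first factor is $O(h^{1/2})$, and
$$
|M_1P\delta_0(x)|\lesssim h^{\frac12-d}\int_{\frac1{32}\le|\eta|\le5}\bigl\la h^{-1/2}\bigl(x-\Phi(\eta)\bigr)\bigr\ra^{-N}d\eta .
$$
By \eqref{count} this is $O(h^{-\frac{d-1}2})$. Finally, $|\Phi(\eta)|\approx1$ on the domain of integration. So if $|x|\notin[1/C,C]$ with $C$ large, the integrand is $O(h^{N/2})$ for every $N$.
\end{proof}

\subsection{Proof of the dispersive estimate \eqref{disp}}
Since $\|P\|_{1\to2}\lesssim h^{-d/2}$, we have
\begin{equation}\label{trivial}
\|P\,m(E)\,P\|_{1\to\infty}\lesssim h^{-d}\sup|m|
\end{equation}
for every bounded function $m$. We may thus assume that $|t|\ge h$. As $P$ is uniformly bounded on $L^\infty$, \eqref{ker1} and \eqref{trivial} give
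\begin{equation}\label{schr}
\|PU(t')P\|_{1\to\infty}\lesssim(h|t'|)^{-\frac d2},\qquad0<|t'|\le\ell_0 .
\end{equation}
By Fourier inversion,
$$
\beta(E)e^{it\Lambda}=\int k(t')\,U(t')\,dt',\qquad k(t')=\frac1{2\pi h}\int e^{i(t\sqrt{2\kappa}+t'\kappa)/h}\beta(\kappa)\,d\kappa .
$$
On $\supp\beta$ the second derivative of the phase has size $|t|/h$, so van der Corput's lemma gives $|k(t')|\lesssim(h|t|)^{-1/2}$. Let $J=\{t':|t|/C_1\le|t'|\le C_1|t|\}$, with $C_1$ large depending on $\supp\beta$. For $t'\notin J$ the first derivative of the phase has size $(|t|+|t'|)/h$, and integration by parts gives $|k(t')|\lesssim h^{N-1}(|t|+|t'|)^{-N}$.

Let $|t|\le\tau=\ell_0/C_1$. Using \eqref{schr} on $J$ and \eqref{trivial} elsewhere, we obtain
$$
\|P\beta(E)e^{it\Lambda}P\|_{1\to\infty}\lesssim|t|\,(h|t|)^{-\frac{d+1}2}+h^{-d}\Bigl(\frac h{|t|}\Bigr)^{N-1}\lesssim h^{-d}\Bigl(\frac h{|t|}\Bigr)^{\frac{d-1}2}.
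$$
This proves \eqref{disp}.\qed

\subsection{Proof of the squarefunction estimate \eqref{sqfn}}
Write $q=q_d$, and let $h<\ell_0$. We first show that, uniformly in $\kappa\in\re$,
\begin{equation}\label{TT}
\|PN(\kappa)P\|_{q'\to q}\lesssim h^{-2s_d},\quad\text{where}\quad N(\kappa)=\int\chi_0(t/\ell_0)\,e^{it\kappa/h}\,U(t)\,dt .
\end{equation}
We have $\chi_0(t/\ell_0)=\chi_0(t/h)+\sum_\ell\chi(t/\ell)$, the sum being over dyadic $\ell$ with $h<\ell\le\ell_0$. The first term gives an operator of norm $O(h)$ on $L^2$. By Bernstein's inequality it contributes $O(h^{1-\frac{2d}{d+1}})=O(h^{-2s_d})$ to \eqref{TT}. For the other terms consider the entire family
$$
A_z=(1-2^{1+z})\sum_\ell\ell^z\,PM_\ell P .
$$
If $\mathrm{Re}\,z=\frac{d-1}2$, then summing \eqref{ker2} over $\ell$ gives $\|A_z\|_{1\to\infty}\lesssim h^{-\frac{d-1}2}$. If $z=-1+iy$ with $y$ real, then $A_z=Pm\bigl((E-\kappa)/h\bigr)P$, where
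$$
m(\sigma)=\sum_\ell\bigl(\ell^{iy}-(2\ell)^{iy}\bigr)\hat\chi(\ell\sigma).
$$
Summation by parts bounds $|m|$ by $2\sup|\hat\chi|$ plus the total variation of $\hat\chi$, so $\|A_z\|_{2\to2}\lesssim1$. Stein's interpolation theorem gives $\|A_0\|_{q'\to q}\lesssim h^{-\frac{d-1}{d+1}}=h^{-2s_d}$. Since $A_0=-\sum_\ell PM_\ell P$, this proves \eqref{TT}.

Given $K\ge1$, choose $\rho\in C_c^\infty((-\ell_0/2,\ell_0/2))$ with $\hat\rho\ge0$, and with $\hat\rho\ge1$ on $[-K,K]$. For example, take a multiple of $\rho_1*\rho_1$, where $\rho_1\ge0$ is even and has small support. Since $\rho(t)=\rho(t)\chi_0(t/\ell_0)$,
$$
\hat\rho\bigl((E-\kappa)/h\bigr)=\frac1{2\pi}\int\hat\rho(\sigma)\,N(\kappa+h\sigma)\,d\sigma .
$$
So if $\Pi$ is a spectral projection of $E$ onto a subset of $[\kappa-Kh,\kappa+Kh]$, then \eqref{TT} gives
$$
\|\Pi Pf\|_{L^2}^2\le\bigl\la P\hat\rho\bigl((E-\kappa)/h\bigr)Pf,f\bigr\ra\lesssim h^{-2s_d}\|f\|_{L^{q'}}^2 .
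$$
By duality, $\|P\Pi\|_{2\to q}\lesssim h^{-s_d}$.

Now let $\Pi_k=\one_{[k,k+1)}(\Lambda)$ for integers $k\ge0$. We have $\Pi_k\beta(E)=0$ unless $k\lesssim1/h$, and for such $k$ the preceding bound applies to $\Pi_k$, with $\kappa=\frac12h^2k^2$ and a fixed $K$. By Parseval's identity in $t$ and Minkowski's inequality,
$$
\Bigl\|\sum_ke^{itk}P\,\Pi_k\beta(E)f\Bigr\|_{L^q_xL^2_t}\lesssim\Bigl(\sum_k\|P\,\Pi_k\beta(E)f\|_{L^q}^2\Bigr)^{1/2}\lesssim h^{-s_d}\|f\|_{L^2}.
$$
Finally, the operator $\Theta=\Lambda-\sum_kk\,\Pi_k$ has norm at most $1$ on $L^2$, and
$$
P\beta(E)e^{it\Lambda}f=\sum_{n=0}^\infty\frac{(it)^n}{n!}\sum_ke^{itk}P\,\Pi_k\beta(E)\,\Theta^nf .
$$
Summing over $n$ proves \eqref{sqfn}. This completes the proof of Theorem \ref{thm:model}, and with it the proofs of Theorems \ref{thm:str} and \ref{thm:sq}.\qed

\begin{thebibliography}{99}

\bibitem{CS} Y. Chen and H. F. Smith, \emph{Dispersive estimates for the wave equation on Riemannian manifolds of bounded curvature}, Pure Appl. Anal. \textbf{1} (2019), 101--148; arXiv:1808.01389.

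\bibitem{DPR} P. D'Ancona, V. Pierfelice and F. Ricci, \emph{On the wave equation associated to the Hermite and the twisted Laplacian}, J. Fourier Anal. Appl. \textbf{16} (2010), 294--310.

\bibitem{DK} D. M. DeTurck and J. L. Kazdan, \emph{Some regularity theorems in Riemannian geometry}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{14} (1981), 249--260.

\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. \textbf{120} (1998), 955--980.

\bibitem{KoT} H. Koch and D. Tataru, \emph{Dispersive estimates for principally normal pseudodifferential operators}, Comm. Pure Appl. Math. \textbf{58} (2005), 217--284.

\bibitem{MSS} G. Mockenhaupt, A. Seeger and C. D. Sogge, \emph{Local smoothing of Fourier integral operators and Carleson--Sj\"olin estimates}, J. Amer. Math. Soc. \textbf{6} (1993), 65--130.

\bibitem{MS} D. M\"uller and A. Seeger, \emph{Sharp $L^p$ bounds for the wave equation on groups of Heisenberg type}, Anal. PDE \textbf{8} (2015), 1051--1100.

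\bibitem{ST} R. Schippa and D. Tataru, \emph{Wave packet decompositions and sharp bilinear estimates for rough Hamiltonian flows}, arXiv:2509.23551.

\bibitem{Sm0} H. F. Smith, \emph{A parametrix construction for wave equations with $C^{1,1}$ coefficients}, Ann. Inst. Fourier (Grenoble) \textbf{48} (1998), 797--835.

\bibitem{Sm1} H. F. Smith, \emph{Spectral cluster estimates for $C^{1,1}$ coefficients}, Amer. J. Math. \textbf{128} (2006), 1069--1103.

\bibitem{SS} H. F. Smith and C. D. Sogge, \emph{On Strichartz and eigenfunction estimates for low regularity metrics}, Math. Res. Lett. \textbf{1} (1994), 729--737.

\bibitem{Sog} C. D. Sogge, \emph{Concerning the $L^p$ norm of spectral clusters for second-order elliptic operators on compact manifolds}, J. Funct. Anal. \textbf{77} (1988), 123--138.

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

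\bibitem{Str} R. S. Strichartz, \emph{Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations}, Duke Math. J. \textbf{44} (1977), 705--714.

\bibitem{Tat1} D. Tataru, \emph{Strichartz estimates for second order hyperbolic operators with nonsmooth coefficients. II}, Amer. J. Math. \textbf{123} (2001), 385--423.

\bibitem{Tat2} D. Tataru, \emph{Strichartz estimates for second order hyperbolic operators with nonsmooth coefficients. III}, J. Amer. Math. Soc. \textbf{15} (2002), 419--442.

\bibitem{Tay} M. E. Taylor, \emph{Tools for PDE}, Mathematical Surveys and Monographs, vol.\ 81, American Mathematical Society, 2000.

\end{thebibliography}

\end{document}
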